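\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof, and a correction, for message and state cooperation in multiple access channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Permuter, Shamai, and Somekh-Baruch stated the capacity region of a multiple access channel whose encoders each see part of the state and confer over rate-limited links, and whose decoder sees the whole state. We give a short, self-contained proof. The encoders draw exact samples of the auxiliary sequences, so that the decoder faces an ordinary superposition code. No typical sets, Markov lemma, or double-binning are needed, and the converse uses Fano's inequality once. The proof also reveals that the two-way theorem is false under the order of speaking in the original definition. We give a counterexample and show that one more inequality restores the capacity region. The original formula is exact once Encoder 2 may open the conference with a word about its message. The one-way theorem holds unchanged.
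\end{abstract}

\section{Introduction}
Fading and interference are commonly modeled by a channel state, of which each transmitter may observe only a part. Transmitters joined by a noiseless link then have two things to tell each other: what they want to send, and what they have observed. We consider a multiple access channel (MAC) with state $(S_1,S_2)$, where Encoder $l$ knows $S_l$ in advance and the decoder knows both components. Before transmission, the encoders confer over links of capacities $C_{12}$ and $C_{21}$.

For channels without state, Willems \cite{Willems} proved that it is optimal to exchange parts of the messages and then use the common-message code of Slepian and Wolf \cite{SW}. Permuter, Shamai, and Somekh-Baruch \cite{PSS} treated the problem with states, first for one-way cooperation \cite[Theorem 1]{PSS} and then, as their main result, for two-way cooperation \cite[Theorem 4]{PSS}.\footnote{Statement numbers, and the correction made here, refer to the arXiv version of \cite{PSS}. We have not compared the journal version.} Their two-way scheme arranges codewords in bins and superbins, and its analysis rests on covering, joint typicality, and the Markov lemma.

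In this paper we stay closer to Willems's scheme. The shared message parts are sent uncoded. They select a random table, from which one encoder draws an \emph{exact} sample of an auxiliary sequence. A short label lets the other encoder find the same sample. The decoder knows the states, so it can compute the sample that each message would have produced. Given the states, these samples form an ordinary random superposition codebook, and Markov's inequality suffices to analyze it. The converse consists of a product formula, a telescoping sum, and one application of Fano's inequality. Both directions cover the one-way and two-way problems together.

The two-way theorem cannot be proved exactly as stated, because it is false for the codes of \cite[Definition 2]{PSS}. There Encoder 1 speaks first, so its description of the state cannot depend on the message of Encoder 2. This creates an error event that the stated region does not control. We prove both natural repairs, for all finite alphabets and all link capacities. One keeps the region and lets Encoder 2 spend part of $C_{21}$ on an opening word. The other keeps the codes and adds one inequality.

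Two lines of earlier work are relevant. The first concerns rate-limited state information, studied in \cite{HE} and, for the MAC, in \cite{CS}. Gattegno et al.\ \cite{GPSO} recover the one-way region from a block-Markov scheme for cribbing encoders. We know of no other treatment of the two-way theorem. Lapidoth, Wang, and Yan \cite{LWY} show, in a related model, that a helper who describes the state can gain from knowing the message. The same effect drives our counterexample.

The second line supplies the tools. Exact sampling from a table of exponential variables was used for coding theorems by Li and El Gamal \cite{LE}. Lemma~\ref{l_match} below is the finite-alphabet form of the Wyner--Ziv argument of Li and Anantharam \cite{LA}; see \cite{LL} for general networks. Interactive sampling at the cost of conditional mutual information appears in \cite{BR,YGA}. Our decoding bound is a weakened random-coding union bound \cite{PPV}. The auxiliary variables in the converse are essentially those of \cite{PSS}, which follow Kaspi \cite{Kaspi}. We view them through the public and private randomness of \cite{BR}, and telescope as in \cite{Kramer}. What we add is the reduction to a superposition code, the single list of inequalities that serves both directions, and the correction. No coding theorem is quoted in the proofs.

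Section~\ref{s_one} states the one-way theorem and proves the sampling lemma. Section~\ref{s_two} proves the two-way theorem and deduces the one-way theorem from it. Section~\ref{s_ex} gives the counterexample and compares the two kinds of conference.

\section{One-way cooperation}\label{s_one}
We first fix the model. All alphabets are finite, logarithms are binary, and $x^+=\max\{x,0\}$. The states $S_i$ are i.i.d.\ with law $P(s)$, and the channel $P(y|x_1,x_2,s)$ is memoryless. The messages $M_l$, $l=1,2$, are uniform on $\{1,\dots,2^{nR_l}\}$ and independent of each other and of the states. As usual, we ignore the rounding of set sizes. Probabilities of sequences, such as $P(u^n|s^n)$, denote products of single-letter laws. Laws conditioned on null events are chosen arbitrarily.

\begin{definition}\label{d_one}
In a \emph{one-way code} of length $n$, Encoder 1 sends Encoder 2 a word $W_1=f_{12}(M_1,S^n)$ that takes at most $2^{nC_{12}}$ values. The channel inputs are $X_1^n=f_1(M_1,S^n)$ and $X_2^n=f_2(M_2,W_1)$. The decoder outputs $g(Y^n,S^n)$.
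\end{definition}

A pair $(R_1,R_2)$ is \emph{achievable} if $P_e^{(n)}=\Pr\{g(Y^n,S^n)\ne(M_1,M_2)\}$ tends to zero for some sequence of codes. The \emph{capacity region} is the closure of the set of achievable pairs.

\begin{theorem}[{\cite[Theorem 1]{PSS}}]\label{t_one}
The capacity region for one-way codes is the closure of the set of nonnegative pairs that satisfy
\begin{align*}
C_{12}&\ge I(U;S),\\
R_1&\le I(X_1;Y|X_2,S,U)+C_{12}-I(U;S),\\
R_2&\le I(X_2;Y|X_1,S,U),\\
R_1+R_2&\le\min\{I(X_1,X_2;Y|S,U)+C_{12}-I(U;S),\ I(X_1,X_2;Y|S)\}
\end{align*}
for some distribution $P(s)P(u,x_1|s)P(x_2|u)P(y|x_1,x_2,s)$.
\end{theorem}

The proof is at the end of Section~\ref{s_two}. The sequence $U^n$ has two tasks: it describes the state, and it carries a shared part of $M_1$. The next lemma handles the first task. For the second, we use an independent copy of the lemma's table for each value of the shared part.

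\begin{lemma}[Matching lemma \cite{LA}]\label{l_match}
Let $\mathcal U$ be finite. Let $E_{u,\lambda}$, for $u\in\mathcal U$ and $1\le\lambda\le L$, be a table of independent exponential variables of mean one. Given distributions $p$ and $q$ on $\mathcal U$, define the \emph{sample} $U$, its \emph{label} $\Lambda$, and the \emph{estimate} $\hat U$ by
\[
(U,\Lambda)=\arg\min_{u,\lambda}\frac{E_{u,\lambda}}{p(u)},\qquad
\hat U=\arg\min_u\frac{E_{u,\Lambda}}{q(u)},
\]
where $1/0=\infty$. Then $U\sim p$, and whenever $p(u)q(u)>0$,
\[
\Pr\{\hat U\ne u\mid U=u\}\le\frac{p(u)}{L\,q(u)}.
\]
If $p=q$, then $\hat U=U$ almost surely.
\end{lemma}

\begin{IEEEproof}
Fix $(u,\lambda)$ with $p(u)>0$, and condition on $E_{u,\lambda}=t$. This pair is selected when $E_{u',\lambda'}>tp(u')/p(u)$ for every other pair. That event has probability $e^{-t(L/p(u)-1)}$. If $q(u)>0$, we also get $\hat U=u$ when, in addition, $E_{u',\lambda}>tq(u')/q(u)$ for all $u'\ne u$. The larger of two thresholds is at most their sum, so both events occur with probability at least $e^{-t(L/p(u)-1)}e^{-t/q(u)}$. Integrating against $e^{-t}dt$ gives
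\[
\Pr\{U=u,\Lambda=\lambda\}=\frac{p(u)}L,\qquad
\Pr\{U=\hat U=u,\Lambda=\lambda\}\ge\Big(\frac L{p(u)}+\frac1{q(u)}\Big)^{-1}.
\]
Hence $U\sim p$, and the ratio of the two probabilities is at least $1-p(u)/(Lq(u))$. The last claim is immediate.
\end{IEEEproof}

\section{Two-way cooperation}\label{s_two}
Now $S=(S_1,S_2)$, and Encoder $l$ observes only $S_l^n$. We write $S_l^i$ for the first $i$ symbols of this sequence and $S_{l,i+1}^n$ for the rest.

\begin{definition}\label{d_two}
In a \emph{two-way code} of length $n$, the encoders exchange the words
\[
W_0=f_0(M_2),\qquad W_1=f_{12}(M_1,W_0,S_1^n),\qquad W_2=f_{21}(M_2,W_1,S_2^n),
\]
whose ranges satisfy $|\mathcal W_1|\le2^{nC_{12}}$ and $|\mathcal W_0||\mathcal W_2|\le2^{nC_{21}}$. The channel inputs are $X_1^n=f_1(M_1,W_0,W_2,S_1^n)$ and $X_2^n=f_2(M_2,W_1,S_2^n)$. The decoder outputs $g(Y^n,S^n)$. The code is \emph{plain} if the opening word $W_0$ is constant.
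\end{definition}

The plain codes are those of \cite[Definition 2]{PSS}. For a distribution of the form
\begin{equation}\label{e_p}
P(s_1,s_2)P(u|s_1)P(v|s_2,u)P(x_1|s_1,u,v)P(x_2|s_2,u,v)P(y|x_1,x_2,s),
\end{equation}
put $\Delta_1=C_{12}-I(U;S_1|S_2)$ and $\Delta_2=C_{21}-I(V;S_2|S_1,U)$.

\begin{theorem}\label{t_two}
(a) The capacity region for two-way codes is the closure of the set of nonnegative pairs that satisfy, for some distribution \eqref{e_p} with $\Delta_1,\Delta_2\ge0$,
\begin{align}
R_1&\le I(X_1;Y|X_2,S,U,V)+\Delta_1,\label{e_r1}\\
R_2&\le I(X_2;Y|X_1,S,U,V)+\Delta_2,\label{e_r2}\\
R_1+R_2&\le I(X_1,X_2;Y|S,U,V)+\Delta_1+\Delta_2,\label{e_r3}\\
R_1+R_2&\le I(X_1,X_2;Y|S).\label{e_r4}
\end{align}
(b) The capacity region for plain codes is obtained by adding the inequality
\begin{equation}\label{e_new}
(R_1-\Delta_1)^++R_2\le I(X_1,X_2;Y|S,U).
\end{equation}
\end{theorem}

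The region in (a) is that of \cite[Theorem 4]{PSS}. (The statement there has a stray $X_1$ in the conditioning of \eqref{e_r3}, which is absent from its proof.) The auxiliary alphabets are bounded as follows.

\begin{lemma}\label{l_card}
Let $\kappa=\min\{|\mathcal S||\mathcal X_1||\mathcal X_2|,\ |\mathcal S||\mathcal Y|+1\}$. In Theorem~\ref{t_two} one may take $|\mathcal V|\le\kappa+3$, with $|\mathcal U|\le\kappa+4$ in (a) and $|\mathcal U|\le\kappa+5$ in (b). In Theorem~\ref{t_one} one may take $|\mathcal U|\le\kappa+3$.
\end{lemma}

Before the proof we put all the rate inequalities in one form. Let $\alpha_l=\min\{R_l,\Delta_l\}$. For a list $T$ of variables, let $I_T=I(X_1,X_2;Y|S,T)$. Consider
\begin{equation}\label{e_all}
R_1+R_2-K_T\le I_T
\end{equation}
for the rows of the following table. The last column is used only in the converse.
\begin{center}
\begin{tabular}{llll}
\hline
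Row & $T$ & $K_T$ & $G$\\
\hline
1 & $\emptyset$ & $0$ & $\emptyset$\\
2 (plain codes only) & $U$ & $\alpha_1$ & $W_1$\\
3 & $U,V$ & $\alpha_1+\alpha_2$ & $W_0,W_1,W_2$\\
4 & $U,V,X_1$ & $R_1+\alpha_2$ & $M_1,W_0,W_1,W_2$\\
5 & $U,V,X_2$ & $\alpha_1+R_2$ & $M_2,W_0,W_1,W_2$\\
\hline
\end{tabular}
\end{center}
Since $R_l-\alpha_l=(R_l-\Delta_l)^+$, rows 1, 2, 4, and 5 are equivalent to \eqref{e_r4}, \eqref{e_new}, \eqref{e_r2}, and \eqref{e_r1}, respectively. Row 3 always implies \eqref{e_r3}, and it equals \eqref{e_r3} when both positive parts are nonzero. Otherwise it follows from row 4 or 5, because $I_{U,V}\ge I_{U,V,X_l}$. So \eqref{e_all} describes the regions of the theorem.

\begin{IEEEproof}[Proof of Theorem~\ref{t_two}]

{\bf Achievability part.} Fix a distribution \eqref{e_p} with $\Delta_1,\Delta_2\ge0$, a pair satisfying \eqref{e_all}, and $\delta\in(0,1)$.

{\it Code construction:} Split the message of Encoder $l$ into a shared part $a_l$ of $n(1-\delta)\alpha_l$ bits and a private part $b_l$ of $n(1-\delta)(R_l-\alpha_l)$ bits. Set
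\[
\log L_1=n\big(I(U;S_1|S_2)+\delta C_{12}\big),\qquad
\log L_2=n\big(I(V;S_2|S_1,U)+\delta C_{21}\big).
\]
The code has four layers, $U$, $V$, $X_1$, and $X_2$. Draw all of the following independently.
\begin{itemize}
\item For each \emph{index} $(a_1,a_2)$, a table as in Lemma~\ref{l_match} for $\mathcal U^n$ with $L_1$ labels. For plain codes, the index of this layer is $a_1$ alone.
\item For each index $(a_1,a_2)$, a table for $\mathcal V^n$ with $L_2$ labels.
\item For $l=1,2$, each index $(a_1,a_2,b_l)$, and each $(s_l^n,u^n,v^n)$, a word with law $P(x_l^n|s_l^n,u^n,v^n)$.
\end{itemize}

{\it Encoders:} Encoder 2 sends $a_2$. It does so as $W_0$ in case (a), and as part of $W_2$ in case (b).

Encoder 1 draws a sample $u^n$ from the current $U$-table with $p=P(\cdot|s_1^n)$, and sends $a_1$ and the label. Encoder 2 forms the estimate $\hat u^n$ with $q=P(\cdot|s_2^n)$. It then draws a sample $v^n$ from the current $V$-table with $p=P(\cdot|s_2^n,\hat u^n)$, and sends the label. Encoder 1 forms $\hat v^n$ with $q=P(\cdot|s_1^n,u^n)$. Each encoder transmits the word for its index, its state, and its own versions of $u^n$ and $v^n$.

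The links carry at most $n(1+\delta)C_{12}$ and $n(1+\delta)C_{21}$ bits. After appending $\delta n$ idle channel uses, we therefore have a valid code with rates $\frac{1-\delta}{1+\delta}(R_1,R_2)$.

{\it Decoder:} For a message pair $m$, let $Z^n(m)=(U^n,V^n,X_1^n,X_2^n)(m)$ be the sequences that the encoders would produce from $m$ and $S^n$ if both estimates were replaced by the true samples. The decoder knows $S^n$, so it can compute every $Z^n(m)$. It chooses an $m$ that maximizes $P(Y^n|X_1^n(m),X_2^n(m),S^n)$.

{\it Error analysis:} Let $m$ be sent. The channel inputs are those of $Z^n(m)$ unless an estimate is wrong. So we may analyze the ideal system in which $Z^n(m)$ is transmitted, and add the probabilities that the two estimates fail in that system. Each layer uses fresh randomness and has exactly the prescribed conditional law. Hence $(S^n,Z^n(m),Y^n)$ is i.i.d.\ with law \eqref{e_p}.

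Every bound below has the form $\E\min\{1,2^{nr}\prod_{i=1}^n\rho_i\}$, with $\rho_i$ positive and i.i.d. By the law of large numbers, such a bound tends to zero if its \emph{exponent} $r+\E\log\rho_1$ is negative.

\begin{itemize}
\item {\it The estimates.} By Lemma~\ref{l_match}, they fail with probabilities at most
\[
\E\min\Big\{1,\frac{P(U^n|S_1^n)}{L_1P(U^n|S_2^n)}\Big\}
\quad\text{and}\quad
\E\min\Big\{1,\frac{P(V^n|S_2^n,U^n)}{L_2P(V^n|S_1^n,U^n)}\Big\}.
\]
Under \eqref{e_p},
\begin{equation}\label{e_diff}
I(U;S_1|S_2)=H(U|S_2)-H(U|S_1),\qquad
I(V;S_2|S_1,U)=H(V|S_1,U)-H(V|S_2,U).
\end{equation}
The exponents are therefore $-\delta C_{12}$ and $-\delta C_{21}$. If a link has capacity zero, the corresponding mutual information is zero. Then $p=q$ almost surely, and that estimate never fails.

\item {\it The decoder.} For $m'\ne m$, let $T$ list the layers in which $m'$ and $m$ have the same index. This list is a row of the table, and row 2 occurs only for plain codes. Fewer than $2^{n(1-\delta)(R_1+R_2-K_T)}$ messages $m'$ belong to row $T$.

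The other layers of $Z^n(m')$ come from randomness that $Z^n(m)$ does not use. So, given $(S^n,Z^n(m),Y^n)$, the codeword $Z^n(m')$ has law $P(\cdot|S^n,T^n)$, and its expected likelihood is $P(Y^n|S^n,T^n)$. By Markov's inequality and the union bound, the probability that some $m'$ in row $T$ is at least as likely as $m$ is at most
\[
\E\min\Big\{1,\ 2^{n(1-\delta)(R_1+R_2-K_T)}\frac{P(Y^n|S^n,T^n)}{P(Y^n|S^n,X_1^n,X_2^n)}\Big\}.
\]
The exponent is $(1-\delta)(R_1+R_2-K_T)-I_T$. By \eqref{e_all} it is negative, unless $R_1+R_2=K_T$. In that case the row contains no $m'$.
\end{itemize}
Thus the error probability, averaged over the construction, tends to zero. Fix a realization that is no worse than the average, and then let $\delta\to0$.

\medskip
{\bf Converse part.} Take a code of length $n$, and let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Let $S_1,S_2,X_1,X_2,Y$ denote the symbols at time $Q$, and put
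\[
J=(Q,W_0,S_1^{Q-1},S_{2,Q+1}^n),\qquad U=(J,W_1),\qquad V=W_2 .
\]

{\it The distribution:} Given $Q$, the variable $J$ reveals only separate functions of the independent variables $M_2$ and $(S_{1,i},S_{2,i})$, $i\ne Q$. So, given $J$, the three variables
\[
S,\qquad A=(M_1,S_{1,Q+1}^n),\qquad B=(M_2,S_2^{Q-1})
\]
are independent, and $S\sim P(s)$. Encoder 1 computes $W_1$ from $(J,S_1,A)$, and $X_1$ from these and $V$. Encoder 2 computes $V$ and $X_2$ from $(U,S_2,B)$. Therefore, for $u=(j,w)$,
\begin{align*}
P(s,u,v,x_1,x_2)=P(s)&\cdot P(j)\Pr\{W_1(j,s_1,A)=w,\ X_1(j,s_1,A,v)=x_1\mid J=j\}\\
&\cdot\Pr\{V(u,s_2,B)=v,\ X_2(u,s_2,B)=x_2\mid J=j\}.
\end{align*}
The sum of the middle factor over $x_1$ does not depend on $v$, so this factor has the form $P(u|s_1)P(x_1|s_1,u,v)$. The last factor has the form $P(v,x_2|s_2,u)$. The channel is memoryless, so \eqref{e_p} holds.

{\it The links:} Let $D_i=(W_0,S_1^i,S_{2,i+1}^n)$ for $0\le i\le n$. Then $(J,S_1)$ is equivalent to $(Q,D_Q)$, and $(J,S_2)$ is equivalent to $(Q,D_{Q-1})$. Since $J$ is independent of $S$, both expressions in \eqref{e_diff} telescope:
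\begin{align*}
nI(U;S_1|S_2)&=\sum_{i=1}^n\big[H(W_1|D_{i-1})-H(W_1|D_i)\big]\\
&=H(W_1|D_0)-H(W_1|D_n)\ \le\ nC_{12}-h_1,\\
nI(V;S_2|S_1,U)&=\sum_{i=1}^n\big[H(W_2|W_1,D_i)-H(W_2|W_1,D_{i-1})\big]\\
&=H(W_2|W_1,D_n)-H(W_2|W_1,D_0)\ \le\ nC_{21}-h_2,
\end{align*}
where
\[
h_1=H(W_1|W_0,S^n),\qquad h_2=H(W_0)+H(W_2|W_0,W_1,S^n).
\]
The inequalities use the link constraints and the fact that conditioning reduces entropy. Thus $0\le h_l\le n\Delta_l$. Also $h_1\le H(M_1)=nR_1$ and $h_2\le H(W_0)+H(M_2|W_0)=nR_2$. Hence $h_l\le n\alpha_l$.

{\it The rates:} Fix a row of the table, and write $M=(M_1,M_2)$. The list $G$ is a function of $(M,S^n)$, and $T$ is a function of $(G,S^n,Q)$.

Expand $H(G|S^n)$ by the chain rule, in the order listed. The term of $W_1$ is at most $h_1$, and it vanishes in row 4. The terms of $W_0$ and $W_2$ total at most $h_2$, and they vanish in row 5. So $H(G|S^n)\le nK_T$ in every row. With $\epsilon_n=1/n+(R_1+R_2)P_e^{(n)}$, we obtain
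\begin{align*}
n(R_1+R_2-K_T)&\le H(M|G,S^n)\\
&\stackrel{(i)}{\le}H(Y^n|G,S^n)-H(Y^n|M,S^n)+n\epsilon_n\\
&\stackrel{(ii)}{\le}nH(Y|G,S^n,Q)-nH(Y|S,X_1,X_2)+n\epsilon_n\\
&\stackrel{(iii)}{\le}nI_T+n\epsilon_n .
\end{align*}
Here $(i)$ is Fano's inequality, $(ii)$ uses subadditivity and the memoryless channel, and $(iii)$ holds because $(S,T)$ is a function of $(G,S^n,Q)$.

So \eqref{e_all} holds up to $\epsilon_n$. Its left side is a sum of terms of the form $R_l$ or $(R_l-\Delta_l)^+$. Replacing each $R_l$ by $(R_l-\epsilon_n)^+$ either lowers one of these terms by $\epsilon_n$ or makes them all zero. The new pair therefore satisfies \eqref{e_all} exactly. If $P_e^{(n)}\to0$, it converges to $(R_1,R_2)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t_one}]
One-way codes are the plain codes with $S_2$ constant and $C_{21}=0$. For these, the converse above produces a constant $V$. When $V$ is constant, $\alpha_2=\Delta_2=0$ and row 2 coincides with row 3. The remaining inequalities \eqref{e_r1}--\eqref{e_r4} are those of Theorem~\ref{t_one}.
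\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{l_card}]
We use the standard support argument \cite{CK}: a linear function on a nonempty bounded polytope $\{w\ge0:Fw=c\}$ with $d$ equations has a maximizer with at most $d$ nonzero coordinates.

First vary the weights $P(u)$, keeping the law of all other variables given $u$. Hold fixed either $P(s,x_1,x_2)$, or both $P(s,y)$ and $H(Y|S,X_1,X_2)$. The better choice takes $\kappa$ linear equations. It preserves the total mass, $P(s)$, and $I_\emptyset$, and hence also the form \eqref{e_p}. Hold fixed, in addition,
\[
H(S_1|S_2,U),\quad I(V;S_2|S_1,U),\quad I_{U,V,X_1},\quad I_{U,V,X_2},
\]
and in case (b) also $I_U$. All of these are linear in the weights. Maximizing $I_{U,V}$ leaves at most $\kappa+4$ values of $U$ in (a) and $\kappa+5$ in (b), and weakens no bound. If $V$ is constant, as in Theorem~\ref{t_one}, the equations for $I(V;S_2|S_1,U)$ and $I_U$ are not needed, which gives $\kappa+3$.

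Next, for each $u$, vary $P(v|u)$, keeping the law of the other variables given $(u,v)$. Impose the same $\kappa$ equations conditionally on $U=u$. They preserve $P(s,u)$, $I_\emptyset$, $I_U$, and \eqref{e_p}. Conditionally on $U=u$, also fix $H(S_2|S_1,V)$, $I_{U,V,X_1}$, and $I_{U,V,X_2}$, and maximize $I_{U,V}$. At most $\kappa+3$ values of $V$ remain for each $u$. Every expression containing $V$ is conditioned on $U$, so these values can be relabeled into one alphabet.
\end{IEEEproof}

\section{Example and comparison of the two conferences}\label{s_ex}
We show that \eqref{e_new} cannot be dropped for plain codes. Let $X_1$ and $S_2$ be constant, let $S=S_1$ be uniform on $\{1,2,3,4\}$, and let $X_2\in\{1,2,3,4\}$. Take
\[
Y=\mathbf 1\{X_2=S\},\qquad C_{12}=\tfrac14,\qquad C_{21}=1 .
\]

{\it The region of \cite[Theorem 4]{PSS} contains $(0,1)$.} Let $U$ equal $S$ with probability $1/2$, and each other letter with probability $1/6$. Let $X_2=U$, and let $V$ be constant. Then
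\[
I(U;S)=1-\tfrac12\log3<\tfrac14,\qquad \Delta_2=1,\qquad I(X_1,X_2;Y|S)=1 .
\]
So $(R_1,R_2)=(0,1)$ satisfies \eqref{e_r1}--\eqref{e_r4}.

{\it Plain codes cannot exceed $R_2=0.99$.} Since $X_1$ is constant, $W_2$ affects nothing, and a plain code is a one-way code. Theorem~\ref{t_one} then bounds $R_2$ by the supremum of
\[
H(Y|S,U)=\E H_b\big(p_U(S)\big)
\]
over distributions with $I(U;S)\le1/4$. Here $p_u(x)=\Pr\{X_2=x|U=u\}$, and $H_b$ is the binary entropy function.

Let $\mathcal A_u$ consist of the two most likely letters under $p_u$, so that $p_u\le1/3$ outside $\mathcal A_u$. Put $\theta=\Pr\{S\in\mathcal A_U\}$. Then $7/4\le H(S|U)\le H_b(\theta)+1$. Since $H_b(0.8)<3/4$, this forces $\theta<0.8$. Consequently
\[
\E H_b\big(p_U(S)\big)\le\theta+(1-\theta)H_b(1/3)<0.8+0.2\cdot0.92<0.99 .
\]

Thus \cite[Theorem 4]{PSS} fails for the codes defined there, and on this channel it contradicts \cite[Theorem 1]{PSS}. The gap is in the last bound of its error analysis. That bound treats every competitor with a wrong shared part as having an independent sequence $u^n$. A competitor with the correct $a_1$ and a wrong $a_2$ has the transmitted $u^n$, and this is row 2 of our table. An opening word removes that row, because it lets $u^n$ depend on $a_2$.

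{\it Cases where the opening word is unnecessary.} If $C_{21}=0$, every two-way code is plain. If $S_1$ is a function of $S_2$, as in Willems's setting without states, replace $V$ by $(U,V)$ and $U$ by a constant. This preserves \eqref{e_p}, $\Delta_1$, $\Delta_2$, and \eqref{e_r1}--\eqref{e_r4}, and it makes \eqref{e_new} a consequence of \eqref{e_r4}. In both cases the formula of \cite{PSS} is correct for plain codes.

\end{document}
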